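\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm,enumerate,hyperref}
\usepackage[left=2.6cm,right=2.6cm,top=3cm,bottom=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}

\begin{document}
\title[CI-groups of rank one and of even order]
{CI-property of groups of rank one and of indecomposable groups of even order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the finite CI-groups in which every abelian subgroup is cyclic, and the finite CI-groups of even order that are not direct products of two non-trivial groups of coprime orders. The first result extends Muzychuk's classification of cyclic CI-groups. The second decides all indecomposable groups of even order on the list of candidates of Li, Lu and P\'alfy. We also prove that a CI-group has at most one non-abelian coprime direct factor.
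\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a finite group and let $S=S^{-1}$ be a set of non-identity elements of $G$. The \emph{Cayley graph} $\cay(G,S)$ has vertex set $G$ and edges $\{x,sx\}$, where $x\in G$ and $s\in S$. The group $G$ is a \emph{CI-group} if $\cay(G,S)\cong\cay(G,T)$ always implies $T=S^\alpha$ for some $\alpha\in\aut(G)$. It is a \emph{DCI-group} if the same is true for Cayley digraphs. Both notions grew out of a question of \'Ad\'am~\cite{adam}, and the problem of determining all CI-groups goes back to Babai and Frankl~\cite{BF}.

The cyclic case was solved by Muzychuk~\cite{M1,M2}. Li~\cite{Li} proved that CI-groups are solvable. Li, Lu and P\'alfy~\cite{LLP} gave an explicit list of candidates, which was shortened by Dobson, Muzychuk and Spiga~\cite{DMS}. The groups of order at most $47$ were settled by computer by Holt and Royle~\cite{HR}.

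Call a group \emph{indecomposable} if it is not the direct product of two non-trivial subgroups of coprime orders. Apart from elementary abelian groups and a few small groups, the indecomposable candidates form four families. For an abelian group $M$ of odd order and $k\in\{2,3,4,8\}$, write
$$E(M,k)=M\rtimes\langle z\rangle,\qquad |z|=k.$$
Here $z$ inverts $M$ if $k$ is even. If $k=3$, then $z$ acts by $x\mapsto x^l$, where $l$ has order $3$ modulo every prime divisor of $|M|$; the symbol stands for any group of this form. We put $E(m,k)=E(C_m,k)$, so that $E(1,k)=C_k$.

Most positive results are proved for digraphs. Kov\'acs et al.~\cite{KMPRS} showed that $C_p^2\times C_n$ and $C_p^2\times C_q^2$ are DCI-groups, where $n$ is square-free and coprime to $p$. Somlai~\cite{S} treated $Q_8\times C_p$, and Kov\'acs and Somlai~\cite{KS} treated the dihedral groups $E(m,2)$ of square-free order. Products of cyclic groups with dihedral or dicyclic groups were studied in~\cite{DMMS} under arithmetic conditions on the order; see also~\cite{closure}. P\'alfy~\cite{P} surveys the directed problem. The undirected problem does not reduce to it, because $E(m,3)$ and $E(m,8)$ are not DCI-groups for $m>1$. These two families were shown to be CI-groups for prime $m$ in~\cite{LLP}.

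Our first theorem removes all restrictions on the number and the size of the primes.

\begin{thm}\label{main1}
Let $m$ and $n$ be odd square-free numbers. The following groups, in which the direct factors have pairwise coprime orders, are CI-groups:
\begin{enumerate}[{\rm (A)}]
\item $C_n$, \ $E(m,2)\times C_n$ \ and \ $E(m,4)\times C_n$;
\item $E(m,8)$;
\item $Q_8\times C_n$;
\item $E(m,3)\times C_k\times C_n$, where $m>1$ and $k\in\{1,2,4\}$.
\end{enumerate}
\end{thm}

The second theorem removes further candidates from the list.

\begin{thm}\label{main2}
Let $G$ be a non-abelian CI-group of order greater than $47$. Then $G=H\times A$, where $A$ is abelian of order coprime to $|H|$ and $H$ is one of
$$Q_8,\quad A_4,\quad E(m,2),\quad E(m,4),\quad E(m,8),\quad E(M,3).$$
Here $m$ is odd and square-free, $M$ has elementary abelian Sylow subgroups, and $A=1$ if $H=E(m,8)$.
\end{thm}

Together they give two complete classifications. We say that a group has \emph{rank one} if all its abelian subgroups are cyclic.

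\begin{thm}\label{main3}
Let $G$ be a group of order greater than $47$.
\begin{enumerate}[{\rm (i)}]
\item If $G$ has rank one, then $G$ is a CI-group if and only if it is listed in Theorem~\ref{main1}.
\item If $G$ is indecomposable of even order, then $G$ is a CI-group if and only if $G$ is $E(m,2)$, $E(m,4)$ or $E(m,8)$ with $m$ odd and square-free.
\end{enumerate}
\end{thm}

Thus the only indecomposable candidates left are the elementary abelian groups of odd order and the groups $E(M,3)$ with $M$ non-cyclic. We do not decide these, nor the products that involve $A_4$ or a non-cyclic abelian factor.

For the groups of type (A) our proof also works for digraphs, so it confirms \cite[Conjecture~2]{P}. For type (C) no directed version exists: $Q_8\times C_n$ is not a DCI-group when $n$ has three prime divisors (Proposition~\ref{Q8}).

We begin, as in \cite{P87,M3,DMMS}, by conjugating two regular subgroups until they generate a solvable group. This step depends on the classification of finite simple groups. The main new tool is Lemma~\ref{lift}. It writes down one conjugating permutation for all primes at once, and reduces the verification to a condition on at most $24$ points. The lemma allows an edge to be reversed, which is what types (B), (C) and (D) require.

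\medskip

Section~\ref{sec:pairs} recalls known results and fixes the setting. Primitive sections are analysed in Section~\ref{sec:prim}, and the lifting lemma is proved in Section~\ref{sec:lift}. Section~\ref{sec:proof1} contains the proof of Theorem~\ref{main1}, and Section~\ref{sec:proof2} the proofs of Theorems~\ref{main2} and~\ref{main3}.

\medskip

\noindent{\bf Notation.}
Permutations act on the right. Let $A$ be a permutation group.

For an $A$-invariant partition $\Sigma$, the group induced on $\Sigma$ is $A^\Sigma$.

For a block $B$, its setwise stabiliser is $A_B$, and $A_B^B$ is the group that $A_B$ induces on $B$.

The derived subgroup of $A$ is written $[A,A]$. A dash never denotes a derived subgroup.

\section{CI-groups and minimal pairs}\label{sec:pairs}

\begin{prop}\label{babai}
{\rm (\cite[Lemma~3.1]{B})}
A group $G$ is a CI-group if and only if, for every Cayley graph $\Gamma$ on $G$, any two regular subgroups of $\aut(\Gamma)$ isomorphic to $G$ are conjugate in $\aut(\Gamma)$. The same holds for DCI-groups and Cayley digraphs.
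\end{prop}

Subgroups of CI-groups are CI-groups, and likewise for DCI-groups~\cite{BF}. We use the list of candidates in the following form.

\begin{prop}\label{list}
{\rm (\cite[Theorem~1.2]{LLP}, \cite[Theorem~5.2]{DMS})}
Let $G$ be a CI-group.
\begin{enumerate}[{\rm (i)}]
\item If $G$ has an element of order $9$, then $G$ is $C_9\rtimes C_2$, $C_9\rtimes C_4$, $C_2^2\rtimes C_9$ or $C_9\times C_2^r$ with $r\leqslant5$.
\item If $G$ has an element of order $8$, then $G$ is $C_8$ or $E(M,8)$.
\item Otherwise $G$ is a direct product of groups of pairwise coprime orders, each of which is elementary abelian or one of $C_4$, $Q_8$, $A_4$, $E(M,2)$, $E(M,3)$, $E(M,4)$.
\end{enumerate}
In each group $E(M,k)$ above, the Sylow subgroups of $M$ are elementary abelian. If $k$ is even, they have prime order or order $9$.
\end{prop}

The following setting is in force until the end of Section~\ref{sec:proof1}:
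\begin{quote}
$G$ is a group listed in Theorem~\ref{main1}, $\Gamma$ is a Cayley graph on $G$ with vertex set $\Omega$, the subgroups $R,R'\leqslant\aut(\Gamma)$ are regular and isomorphic to $G$, and $X=\langle R,R'\rangle$.
\end{quote}
We have to show that $R$ and $R'$ are conjugate in $\aut(\Gamma)$. Replacing $R'$ by a conjugate for which $|X|$ is least, we may assume that
\begin{equation}\label{eq:min}
X=\langle R,(R')^x\rangle\quad\text{for every }x\in X.
\end{equation}
We are then free to replace $R'$ by any of its $X$-conjugates. Property \eqref{eq:min} is inherited by the action on every $X$-invariant partition.

The group $G$ has a cyclic subgroup of index at most $3$. Its order is not divisible by $16$ or by the square of an odd prime. Its Sylow $p$-subgroup is normal for $p\geqslant5$, and also for $p=3$ unless $G$ has type (D). In type (D) the Sylow $2$-subgroup is central and the Hall $\{2,3\}$-subgroups are cyclic. In types (B) and (C) there is a unique involution.

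\section{Primitive sections}\label{sec:prim}

Let $\Sigma$ be an $X$-invariant partition of $\Omega$, possibly into singletons. Let $B\subseteq\Sigma$ be a block of $X^\Sigma$ which is minimal subject to $|B|>1$. The primitive group $X_B^B$ is called a \emph{section} of $X$. In this section $b=|B|$, and \emph{blocks} are the images of $B$ under $X$.

Suppose that a prime $p$ divides $b$ and that $R$ has a normal Sylow $p$-subgroup $P$ of order $p$. Then $P$ is semiregular on $\Sigma$. It fixes every block, because the number of blocks is coprime to $p$. The same applies to $R'$.

The first lemma is a variant of an argument in~\cite{DMMS}.

\begin{lem}\label{simple}
Suppose that $X_B^B$ is almost simple with socle $T$, and that its semiregular subgroups of some prime order $p$ are all conjugate under $T$. Then $R^\Sigma$ and $(R')^\Sigma$ cannot both have a normal subgroup of order $p$ that fixes every block.
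\end{lem}
\begin{proof}
Let $M$ and $M'$ be such subgroups; they are semiregular. Let $N$ be the kernel of $X^\Sigma$ on the set of blocks. Then $N^B$ is a non-trivial normal subgroup of $X_B^B$, so it contains $T$. As $\aut(T)/T$ is solvable, the last term of the derived series of $N$ is a subdirect product of copies of $T$, one for each block. It is therefore a direct product $T_1\times\cdots\times T_r$ of diagonal subgroups, and each block is moved by exactly one $T_i$. An element of $N$ is trivial on a block moved by $T_i$ if and only if it centralises $T_i$.

For each $i$ choose one block moved by $T_i$. Conjugating $R'$ by a suitable element of $T_1\cdots T_r$, we make $M$ and $M'$ induce the same group on each chosen block. They then have the same image in each $\aut(T_i)$, so they induce the same group on every block. Both $R$ and $R'$ normalise the direct product of these induced groups, and by \eqref{eq:min} so does $X$. Hence $M^B$ is normal in $X_B^B$, a contradiction.
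\end{proof}

\begin{lem}\label{two}
Let $b\in\{4,8\}$. Then $R^\Sigma$ and $(R')^\Sigma$ cannot both have a normal cyclic or quaternion subgroup that acts regularly on every block.
\end{lem}
\begin{proof}
After conjugation the two subgroups lie in a common Sylow $2$-subgroup of the kernel on the set of blocks. On each block this $2$-group preserves a partition into pairs. The pairs are the orbits of the unique involution of either subgroup. So the two involutions coincide, and by \eqref{eq:min} they are central in $X^\Sigma$. This contradicts the minimality of $B$.
\end{proof}

\begin{prop}\label{gmps}
{\rm (\cite[Theorem~1.3]{GMPS})}
Suppose that a primitive group of degree $b$ has non-abelian socle $T^\ell$ and contains an element of order at least $b/4$. Then one of the following holds.
\begin{enumerate}[{\rm (i)}]
\item $T=A_d$, and the action is on $\ell$-tuples of $j$-subsets of a $d$-set.
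\item $T=\PSL_d(q)$, and the action is on $\ell$-tuples of points or of hyperplanes.
\item $T$ is one of $A_5,\dots,A_9$, $M_{11}$, $M_{12}$, $M_{22}$, $M_{23}$, $M_{24}$, $HS$, $\PSL_3(4)$, $\PSL_4(3)$, $\PSU_3(3)$, $\PSU_3(5)$, $\PSU_4(3)$, $\PSp_4(3)$, $\PSp_6(2)$, $\PSp_8(2)$, or $\PSL_2(q)$ with $q\in\{7,8,11,16,19,25,49\}$.
\end{enumerate}
\end{prop}

\begin{lem}\label{large}
If $b$ has a prime divisor greater than $3$, then $b$ is a prime and $X_B^B\leqslant\AGL_1(b)$.
\end{lem}
\begin{proof}
The number $b$ is not a proper power, so the claim holds if the socle of $X_B^B$ is abelian. Assume that the socle is $T^\ell$ with $T$ non-abelian. By the O'Nan--Scott theorem, either $\ell=1$, or $\ell=2$ and $b=|T|$. The group $R_B$ has a cyclic subgroup with at most three orbits on $B$. So $X_B^B$ contains an element of order at least $b/3$, and Proposition~\ref{gmps} applies.

If $\ell=2$, then $T$ appears in part (iii) and $|T|$ divides $|G|$. Thus $T$ is $A_5$, $\PSL_2(7)$ or $\PSL_2(11)$. The element orders in the full diagonal group $T^2.(2\times2)$ are at most $15$, $28$ and $66$, respectively. These are less than $|T|/3$, so $\ell=1$.

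Suppose that $T=A_b$ in its natural action. Its semiregular subgroups of any fixed odd prime order are conjugate, and Lemma~\ref{simple} gives a contradiction. In the remaining cases we find a prime $p\geqslant5$ such that $p\mid b$ and $p^2\nmid|X_B^B|$. The subgroups of order $p$ are then Sylow subgroups of $T$, and Lemma~\ref{simple} again gives a contradiction.

Let $T=A_d$ act on $j$-subsets with $2\leqslant j<d/2$, and take any prime $p\geqslant5$ dividing $b$. The group $R_B^B$ is transitive on $j$-subsets, hence on $2$-subsets~\cite{LW}, and so it is primitive on the $d$ points. It has a normal subgroup of order $p$. Thus $d=p$ and $p^2\nmid d!$.

Let $T=\PSL_d(q)$ and $b=(q^d-1)/(q-1)$, where $q=r^f$ with $r$ prime. If $df=2$, then any prime $p\geqslant5$ dividing $b$ will do. If $q^d=2^6$, then $b=21$ and we take $p=7$. Otherwise Zsigmondy's theorem gives a primitive prime divisor $p$ of $r^{df}-1$. We have $p\equiv1\pmod{df}$, so $p\geqslant5$. Moreover, $p$ divides $b$ but not $|\mathrm{P\Gamma L}_d(q)|/b$.

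Finally, let $T$ be in part (iii). Then $|\aut(T):T|$ has no prime divisor greater than $3$. So $p$ exists unless every prime $p\geqslant5$ dividing $b$ satisfies $p^2\mid|T|$. In that case either $T=\PSL_2(49)$ and $b\mid840$, or $b\mid120$ and $T$ is one of $HS$, $\PSL_2(25)$, $\PSU_3(5)$, $\PSp_8(2)$. Among these groups only $\PSp_8(2)$ has a proper subgroup of such an index, namely $b=120$. But its element orders are at most $30<b/3$ (see \cite{Atlas}, and Dickson's list of subgroups of $\PSL_2(q)$).
\end{proof}

\begin{prop}\label{sections}
Every section of $X$ either has prime degree $p$ and is contained in $\AGL_1(p)$, or has degree $4$. In particular, $X$ is solvable.
\end{prop}
\begin{proof}
By Lemma~\ref{large} it remains to exclude $b\in\{6,8,12,24\}$. We use the lists of primitive groups of these degrees \cite[Appendix~B]{DM}.

If $b=8$ and $G$ has type (C), apply Lemma~\ref{two}.

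Suppose that $b=8$ and $G$ has type (B), or that $b\in\{6,12\}$ and $G$ has type (D). Then $X_B^B$ contains a $b$-cycle, so it is $\PGL_2(b-1)$ or $S_b$. In these groups the fixed-point-free involutions are conjugate under the socle. Both $R^\Sigma$ and $(R')^\Sigma$ have a central involution that fixes every block, contrary to Lemma~\ref{simple}.

In the remaining cases $b\in\{6,12,24\}$ and $G$ has a normal Sylow $3$-subgroup. The socle of $X_B^B$ is $A_b$, $\PSL_2(b-1)$, $M_{11}$, $M_{12}$ or $M_{24}$. Each of these has at most one conjugacy class of semiregular subgroups of order $3$ \cite{Atlas}, and Lemma~\ref{simple} applies once more.

Finally, $X$ embeds in the iterated wreath product of the sections along a maximal chain of invariant partitions, so it is solvable.
\end{proof}

\section{Block systems and the lifting lemma}\label{sec:lift}

\subsection{Block systems}
Let $p_1>\cdots>p_s$ be the odd prime divisors of $|G|$. Let $P_j$ and $P'_j$ be Sylow $p_j$-subgroups of $R$ and $R'$. Let $\Omega_j$ be the set of orbits of $P_1\cdots P_j$, with $\Omega_0=\Omega$, and write $\alpha_j$ for the image in $\Omega_j$ of a point $\alpha$. A \emph{fibre at level $j$} is the set of all members of $\Omega_{j-1}$ that lie in one member of $\Omega_j$.

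We call the pair $R,R'$ \emph{exceptional} if $p_s=3$ and $\Omega_s$ is not $X$-invariant.

\begin{lem}\label{tower}
Suppose that $p_j\geqslant5$, or that $p_j=3$ and the pair is not exceptional. Then $\Omega_j$ is $X$-invariant and $p_j\nmid|X^{\Omega_j}|$. Moreover, $X^{\Omega_{j-1}}$ has a normal Sylow $p_j$-subgroup $S_j$. On every fibre at level $j$, the groups $S_j$, $P_j$ and $P'_j$ induce the same group of order $p_j$.
\end{lem}
\begin{proof}
We use induction on $j$, and work in $X^{\Omega_{j-1}}$. Let $p=p_j\geqslant5$. By Proposition~\ref{sections}, in a maximal chain of invariant partitions exactly one section has order divisible by $p$, and this section has degree $p$. Hence the orbits of a Sylow $p$-subgroup have length at most $p$. After conjugation $P_j$ and $P'_j$ lie in a common Sylow $p$-subgroup. They then have the same orbits and induce the same group on each of them. By \eqref{eq:min}, $X$ normalises the direct product of these induced groups. No section of $X^{\Omega_j}$ has order divisible by $p$, and the assertions follow.

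If $p_j=3$, then $\Omega_j$ is invariant by assumption. The group $X^{\Omega_j}$ is generated by two $2$-groups, so it is a $2$-group by \eqref{eq:min} and Sylow's theorem. The kernel of this action induces a subgroup of $S_3$ on each fibre, and the assertions follow again.
\end{proof}

Put $t=s-1$ if $G$ has type (D) or the pair is exceptional, and $t=s$ otherwise. Then $C=P_1\cdots P_t$ is a cyclic normal subgroup of $R$, and Lemma~\ref{tower} holds for all $j\leqslant t$.

Next we choose compatible Hall subgroups. By Hall's theorem, after replacing $R'$ by a conjugate, there is a chain
$$X=H_0\geqslant H_1\geqslant\cdots\geqslant H_s$$
with the following property: $H_j$, $R_j:=R\cap H_j$ and $R'_j:=R'\cap H_j$ are Hall $\{p_1,\dots,p_j\}'$-subgroups of $X$, $R$ and $R'$, respectively. There are also sets
$$\Omega=\Delta_0\supseteq\Delta_1\supseteq\cdots\supseteq\Delta_s$$
such that $\Delta_j$ is an $H_j$-orbit of length $|R_j|$. Indeed, choose a point of $\Delta_{j-1}$ whose stabiliser in $H_{j-1}$ has a Hall $p_j'$-subgroup inside $H_j$, and let $\Delta_j$ be its $H_j$-orbit. Both $R_j$ and $R'_j$ are regular on $\Delta_j$. Fix a point $\omega\in\Delta_s$; any such point will do.

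We set
$$K=R_t,\quad K'=R'_t,\quad K_2=R_s,\quad K'_2=R'_s,\quad\Delta=\Delta_t.$$
Thus $R=C\rtimes K$ and $|K|$ divides $24$. The set $\Delta$ is a transversal for $\Omega_t$, and we identify the two. Then $Y:=X^{\Omega_t}$ is a group on $\Delta$, generated by the regular groups $K$ and $K'$.

\begin{lem}\label{exc}
Suppose that the pair is exceptional. Then $K$ is $E(3,4)$, $E(3,8)$ or $Q_8\times C_3$. Put $e=|K|/12$. The group $Y$ preserves a partition of $\Delta$ into three blocks $B_1,B_2,B_3$ of size $4e$, and a finer partition into blocks of size $e$. The stabiliser $Y_{B_i}$ is primitive on the set $\overline B_i$ of the four small blocks inside $B_i$.
\end{lem}
\begin{proof}
Both $K$ and $K'$ have a normal subgroup of order $3$. Take a maximal chain of $Y$-invariant partitions, and let $\Sigma$ be its first member whose parts have size divisible by $3$. The two subgroups of order $3$ fix every part of $\Sigma$. Suppose that no section below $\Sigma$ has degree $4$. Then a Sylow $3$-subgroup of the kernel on $\Sigma$ has orbits of length $3$. After conjugation the two subgroups have the same orbits, so the pair is not exceptional.

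Hence there is a section of degree $4$ acting on blocks of size $e'\in\{1,2\}$. It corresponds to subgroups of order $4e'$ in $K$ and $K'$. If $K\cong C_{12}$, or if $|K|=24$ and $e'=1$, then these subgroups are cyclic and normal, contrary to Lemma~\ref{two}. The remaining possibilities are those stated.
\end{proof}

\subsection{The lifting lemma}
For $j\leqslant t$ define $\psi_j:R\to\F_{p_j}^*$ by $r^{-1}ur=u^{\psi_j(r)}$ for $u\in P_j$, and define $\psi'_j$ on $R'$ in the same way. An isomorphism $K\to K'$, written $y\mapsto y'$, is \emph{admissible} if $\psi'_j(y')=\psi_j(y)$ for all $y$ and $j$. In types (A), (B) and (C) every isomorphism is admissible.

Fix an admissible isomorphism and a sign $\eps=\pm1$. For a point $\beta$ put
$$\pi_1(\beta)=(\omega,\beta),\qquad\pi_{-1}(\beta)=(\beta,\omega).$$
For $y\in K$ let $B(y)$ be the smallest block of $Y$ containing $\omega$ and $\omega^y$, and put $D(y)=[Y_{B(y)},Y_{B(y)}]$.

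We call $y$ \emph{good} if there are a sign $\sigma$, a group word $w$ in two letters with total exponent sum $d$, and an element $c\in D(y)$, such that
\begin{equation}\label{eq:good}
w(y,y')\,c\ \text{ maps }\ \pi_\sigma(\omega^y)\ \text{ to }\ (\omega,\omega^{y'}),\qquad\text{and}\qquad\psi_j(y)^d=\sigma\eps\ \text{ for all }j\leqslant t.
\end{equation}

\begin{lem}\label{lift}
If every $y\in K$ is good, then $R$ and $R'$ are conjugate in $\aut(\Gamma)$. If $\sigma=1$ can always be chosen, then $\Gamma$ may also be a digraph.
\end{lem}
\begin{proof}
Extend $y\mapsto y'$ to an isomorphism $r\mapsto r'$ from $R$ to $R'$ as follows. For $u\in P_j$ let $u'$ be the element of $P'_j$ that acts as $u^\eps$ on the fibre at level $j$ containing $\omega_{j-1}$. This is an isomorphism by admissibility. Define a permutation $g$ of $\Omega$ by $(\omega^r)^g=\omega^{r'}$. Then $g^{-1}rg=r'$, so $R^g=R'$.

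It suffices to prove the following statement.
\begin{quote}
$(*)$ If $\beta=\omega^r$ with $r\in yC$, and $\sigma$ is the sign in \eqref{eq:good}, then some element of $X$ maps $\pi_\sigma(\beta)$ to $(\omega,\beta^g)$.
\end{quote}
Indeed, $g$ maps $(\omega,\beta)^x$ to $(\omega,\beta^g)^{x'}$ for $x\in R$. So $(*)$ shows that $g$ preserves every symmetric $X$-invariant relation, and every $X$-invariant relation if $\sigma$ is always $1$.

We prove $(*)$ by induction on $t$. For $t=0$ it is the hypothesis. Let $t>0$. All the data pass to the action on $\Omega_1$, so $g$ preserves every symmetric $X$-invariant relation on $\Omega_1$.

For $1\leqslant j\leqslant t$ write $\alpha\sim_j\gamma$ if $\alpha_{j-1}$ and $\gamma_{j-1}$ have the same stabiliser in $S_j$. Relations of this kind were introduced in~\cite{D}; see also~\cite{KMPRS}. This is an $X$-invariant equivalence relation, and it depends only on $\alpha_j$ and $\gamma_j$. Let $L_j$ be the class of $\omega$. By the induction hypothesis,
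$$J:=\{j:\beta\in L_j\}=\{j:\beta^g\in L_j\}.$$

On the image of $L_j$ in $\Omega_{j-1}$, the group $S_j$ induces a group of order $p_j$. Both $P_j$ and $P'_j$ map onto it, and $u'$ acts there as $u^\eps$. Conjugation on this group defines a homomorphism
$$\chi_j:X_{L_j}\to\F_{p_j}^*.$$
It agrees with $\psi_j$ on $R\cap X_{L_j}$ and with $\psi'_j$ on $R'\cap X_{L_j}$.

Fix a generator $u$ of $P_j$. For every point $\alpha$ we can write $\alpha_{j-1}=(\delta_{j-1})^{u^v}$ with unique $\delta\in\Delta_j$ and $v=v_j(\alpha)\in\F_{p_j}$. The group $X^{\Omega_{j-1}}$ is the product of $S_j$ and the image of $H_j$, and $H_j$ preserves $\Delta_j$. Therefore
\begin{equation}\label{eq:affine}
v_j(\alpha^a)-v_j(\gamma^a)=\chi_j(a)\big(v_j(\alpha)-v_j(\gamma)\big)\qquad(\alpha,\gamma\in L_j,\ a\in X_{L_j}).
\end{equation}
The isomorphism $r\mapsto r'$ maps $R_j$ to $R'_j$, so $g$ preserves $\Delta_j$. It follows that
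\begin{equation}\label{eq:vg}
v_j(\beta^g)=\eps\,v_j(\beta)\qquad(j\in J).
\end{equation}

Write $\pi_\sigma(\beta)=(\alpha,\gamma)$. Call $a\in X$ \emph{suitable} if $\alpha^a=\omega$ and $\chi_i(a)=\sigma\eps$ for all $i\in J$. Note that $\alpha^a=\omega$ already forces $a$ to stabilise $L_i$ for $i\in J$.

\medskip
\noindent{\bf Claim~1.} There is a suitable $a$ with $(\gamma^a)_t=(\beta^g)_t$.
\medskip

Let $L=\bigcap_{i\in J}L_i$, with $L=\Omega$ if $J$ is empty. This block contains $\omega$, $\omega^r$ and $\omega^{r'}$, so $r,r'\in X_L$. Its image in $\Omega_t$ is a block of $Y$ containing $B(y)$. The group $X_L=X_\omega R_L$ maps onto the stabiliser of that block in $Y$. Hence the element $c$ in \eqref{eq:good} has a preimage $\tilde c\in[X_L,X_L]$.

Put $a=w(r,r')\tilde c$. Then $a\in X_L$ and $\chi_i(a)=\psi_i(y)^d=\sigma\eps$ for $i\in J$. Moreover, $a$ maps $(\alpha_t,\gamma_t)$ to $(\omega_t,(\beta^g)_t)$. Multiply $a$ by the element of $C$ that takes $\alpha^a$ to $\omega$. This element stabilises $L$ and lies in the kernel of each $\chi_i$, because $C$ is abelian. The claim follows.

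\medskip
\noindent{\bf Claim~2.} If $j\geqslant1$ and there is a suitable $a$ with $(\gamma^a)_j=(\beta^g)_j$, then there is a suitable $a$ with $(\gamma^a)_{j-1}=(\beta^g)_{j-1}$.
\medskip

If $j\in J$, then \eqref{eq:affine} and \eqref{eq:vg} give
$$v_j(\gamma^a)=\sigma\eps\big(v_j(\gamma)-v_j(\alpha)\big)=\eps\,v_j(\beta)=v_j(\beta^g).$$
So the same element $a$ works.

Now let $j\notin J$, and assume that $(\gamma^a)_{j-1}\neq(\beta^g)_{j-1}$. Let $T$ be the normal closure of $\langle P_j,P'_j\rangle$ in $X$. Modulo the image of $T$, the group $X^{\Omega_{j-1}}$ is generated by $R_j$ and $R'_j$, which lie in the $p_j'$-group $H_j$. Thus $T$ induces $S_j$ on $\Omega_{j-1}$. Since $\beta^g\not\sim_j\omega$, some $x\in T$ fixes $\omega_{j-1}$ and maps $(\gamma^a)_{j-1}$ to $(\beta^g)_{j-1}$. Choose $h\in P_1\cdots P_{j-1}$ with $xh\in X_\omega$. It remains to show that $\chi_i(xh)=1$ for all $i\in J$, for then $axh$ is the required element.

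If $i>j$, then $xh$ is trivial on $\Omega_{i-1}$, and we are done. Let $i<j$. The points $\gamma^a$ and $\beta^g$ both lie in $L_i$, and one is mapped to the other by an element of $C$ of order divisible by $p_j$. So $p_j$ divides $|L_i|$. Consequently $P_j$ and $P'_j$ fix every class of $\sim_i$, and so do all their conjugates.

For $f\in X$ the group $P_j^f$ centralises $P_i^f$, and $P_i^f$ induces the whole group of order $p_i$ on which $\chi_i$ is defined. Hence $P_j^f\leqslant\ker\chi_i$. The same holds for $P'_j$, so $T\leqslant\ker\chi_i$. Finally $h=x^{-1}(xh)$ stabilises $L_i$, and $\chi_i(h)=\psi_i(h)=1$. This proves Claim~2.

\medskip

Starting from Claim~1 and applying Claim~2 for $j=t,\dots,1$, we obtain $(*)$.
\end{proof}

\section{Proof of Theorem~\ref{main1}}\label{sec:proof1}

By Proposition~\ref{babai} and Lemma~\ref{lift}, we only have to find an admissible isomorphism $K\to K'$ and a sign $\eps$ for which every $y\in K$ is good. We start with the $2$-part. Recall that $K_2$ and $K'_2$ are regular on $\Delta_s$ and generate a $2$-group.

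\begin{lem}\label{top2}
There are an isomorphism $K_2\to K'_2$ and a sign $\eps$ such that every $y\in K_2$ satisfies \eqref{eq:good} with $c=1$. Here $\eps=1$ unless $K_2\cong Q_8$. If $|K_2|\leqslant4$, then $K_2$ and $K'_2$ induce the same group on $\Delta_s$, and we can take $\sigma=1$.
\end{lem}
\begin{proof}
All permutations in this proof are restricted to $\Delta_s$. A $2$-group of degree at most $4$ contains at most one regular cyclic subgroup. So for $|K_2|\leqslant4$ we take $y'=y$ and the empty word.

Let $K_2\cong Q_8$, so that all $\psi_j$ are trivial. The two groups preserve a common partition into pairs, which must be the orbits of their centres. Both induce the Klein group on the four pairs. So there is an isomorphism with $\omega^{y'}=\omega^{y^{\pm1}}$ for all $y$. This attaches a sign to each of the three subgroups of order $4$, and an inner automorphism changes any two of these signs. We may therefore assume that $\omega^{y'}=\omega^{y^\eps}$ for all $y$, with a fixed $\eps$. Take $\sigma=\eps$, and let $w$ be empty if $\eps=1$ and $w=y^{-1}$ if $\eps=-1$.

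Let $K_2=\langle z\rangle\cong C_8$. Then $G$ has type (B), so $\psi_j(z)=-1$ for all $j$. Identify $\Delta_s$ with $\Z_8$ so that $\omega=0$ and $z$ adds $1$. If $K'_2=K_2$, take $z'=z$ and the empty word.

Suppose that $K'_2\ne K_2$. The group $K'_2$ preserves the partitions into residue classes modulo $2$ and modulo $4$. So it has a generator $z'$ whose square adds $2$ to every even point. Let $\tau$ be the permutation that fixes the even points and adds $4$ to the odd points. We claim that $\tau\in\langle z,z'\rangle$. If $(z')^2\neq z^2$, then $\tau=z^{-2}(z')^2$. If $(z')^2=z^2$, then $z'$ adds a constant $o$ to the even points and $2-o$ to the odd points. Here $o\in\{3,7\}$ because $z'\notin K_2$, and $\tau=z'z^{-o}$.

Use the isomorphism $z\mapsto z'$. For $y\in\langle z^2\rangle$ we have $0^{y'}=0^y$, and the empty word works. Let $y$ be a generator of $K_2$, and put $i=0^y$. Then $\tau$ is a word in $y$ and $y'$. Its exponent sum is even, since $\tau$ fixes $0$ and both letters change parity. The odd point $0^{y'}$ is one of $i$, $i+4$, $-i$, $-i+4$. In the first two cases take $\sigma=1$ and $w=1$ or $\tau$. In the last two take $\sigma=-1$ and $w=y^{-1}$ or $y^{-1}\tau$. In each case $\psi_j(y)^d=(-1)^d=\sigma$.
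\end{proof}

If $t=s$, then $K=K_2$ and Lemma~\ref{top2} finishes the proof. Two cases remain.

\subsection{$G$ has type (D)}
Here $K=P\times K_2$ is cyclic, where $P=\langle u\rangle$ has order $3$. By Lemma~\ref{exc} the pair is not exceptional. So the $P$-orbits are blocks of $Y$, and $\Delta_s$ is a transversal for them. Admissibility determines $u'$ and puts no condition on $K_2$. On each $P$-orbit in $\Delta$, the element $u'$ acts as $u$ or as $u^{-1}$.

\medskip
\noindent{\bf Case~1.} $u'$ and $u$ agree on some $P$-orbit.
\medskip

Choose $\omega\in\Delta_s$ in that orbit. Take $\eps=1$, and let $z'$ agree with $z$ on $\Delta_s$ for each $z\in K_2$. For $y=zu^v$ the points $\omega^y$ and $\omega^{y'}$ lie in the same $P$-orbit. If they are equal, the empty word works.

Otherwise $u^v\neq1$, and $u'$ acts as $u^{-1}$ on that orbit. Then $u^{-1}u'$ fixes $\omega$ and is transitive on the orbit. Since $u=y^l$ and $u'=(y')^l$ for some $l$, a power of the word $y^{-l}(y')^l$ works, with $\sigma=1$ and $d=0$.

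\medskip
\noindent{\bf Case~2.} $u'$ acts as $u^{-1}$ on all of $\Delta$.
\medskip

Let $z'$ agree with $z^{-1}$ on $\Delta_s$ for each $z\in K_2$. Then $y'$ acts as $y^{-1}$ on $\Delta$ for every $y\in K$. Take $\sigma=\eps=-1$ and $w=y^{-1}(yy')^2$. This word acts as $y^{-1}$ and has $d=3$. As $\psi_j(y)^3=1$, the element $y$ is good.

\subsection{The pair is exceptional}
We use the notation of Lemma~\ref{exc}. Let $P=\langle a\rangle$ and $P'$ be the subgroups of order $3$ in $K$ and $K'$. Both permute $B_1,B_2,B_3$ cyclically. Let $W$ be the kernel of $Y$ on these three blocks, and put
$$N=[W,W],\qquad D=[Y,Y].$$
Bars denote the action on the twelve small blocks. As $|Y_{B_i}:W|\leqslant2$, the group $W$ induces $A_4$ or $S_4$ on $\overline B_i$. If $e=2$, then the small blocks are the orbits of the common central involution $\iota$ of $K$ and $K'$, and we write $-\delta$ for $\delta^\iota$.

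Let $V$ be the normal subgroup of $\overline Y$ consisting of the elements of $\overline W$ that act on each $\overline B_i$ within the Klein group.

\medskip
\noindent{\bf Claim~1.} $N$ is transitive on $\overline B_i\times\overline B_j$ for $i\neq j$. If $e=2$, then $\iota\in N$.
\medskip

Each of $\overline K$ and $\overline{K'}$ has a central involution lying in $V$. In particular $V\neq1$, so $V$ induces the whole Klein group on each $\overline B_i$. If $|V|=4$, then $Y$ permutes the three involutions of $V$ transitively. After conjugating $R'$ we could then make $K$ and $K'$ centralise the same one, contrary to \eqref{eq:min}.

Thus some element of $V$ is trivial on one $\overline B_i$ and non-trivial on some $\overline B_j$. Conjugating it by $W$, we see that $V$ is transitive on $\overline B_i\times\overline B_j$. Conjugation by $P$ gives the same for all $i\neq j$. A Sylow $3$-subgroup of $W$ centralises no non-trivial element of $V$. Hence $V=[V,\overline W]\leqslant\overline N$, which proves the first assertion.

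Let $e=2$. There is an element $x\in K\cap W$ with $x^2=\iota$ and $\overline x\in V$. Modulo $N$, it is congruent to an element fixing every small block, and such an element has order at most $2$. So $\iota\in N$, and the claim is proved.

\medskip

The preimage of $V$ in $Y$ is a normal $2$-subgroup whose orbits are the $B_i$. So $\Delta_s$ is one of these blocks, say $B_1$. By Claim~1, $B(y)=\Delta$ and $D(y)=D$ for $y\notin K_2$. If $y\in K_2$ moves the small block containing $\omega$, then $B(y)=B_1$ by primitivity, and so $N\leqslant D(y)$.

We shall have $\eps=-1$ only if $K\cong Q_8\times C_3$, in which case all $\psi_j$ are trivial. Taking $\sigma=\eps$, and $w$ empty or $y^{-1}$ accordingly, we see that $y$ is good whenever
\begin{equation}\label{eq:suff}
(\omega,\omega^{y^\eps})\ \text{ and }\ (\omega,\omega^{y'})\ \text{ lie in the same orbit of }D(y).
\end{equation}

\medskip
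\noindent{\bf Case~1.} $D\cap W$ is transitive on $B_1\times B_2$.
\medskip

By Claim~1, this case includes $e=1$. Choose $\eps$ and the isomorphism on $K_2$ as in Lemma~\ref{top2}. Let $a'\in P'$ act on the three blocks as $a^\eps$. The elements of $K_2$ are then good. For $y\notin K_2$, the points $\omega^{y^\eps}$ and $\omega^{y'}$ lie in the same block $B_2$ or $B_3$, so \eqref{eq:suff} holds.

\medskip
\noindent{\bf Case~2.} $D\cap W$ is not transitive on $B_1\times B_2$.
\medskip

Now $e=2$. For $i\neq j$ the group $N$ has exactly two orbits on $B_i\times B_j$, and they are interchanged by $(\alpha,\beta)\mapsto(\alpha,-\beta)$. Label them $1$ and $-1$, in a way that is symmetric in $i$ and $j$.

Let $U_i$ be the $4$-dimensional space of real functions $h$ on $B_i$ with $h(-\delta)=-h(\delta)$. After choosing a point in each small block, the labels form $4\times4$ matrices $F_{ij}=F_{ji}^{\top}$ with entries $\pm1$. The matrix $F_{ij}$ spans the space of $N$-homomorphisms $U_j\to U_i$.

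\medskip
\noindent{\bf Claim~2.} For $\delta\in B_1\setminus\{\pm\omega\}$, the pairs $(\omega,\delta)$ and $(\omega,-\delta)$ lie in the same $N$-orbit. Moreover, the labels can be chosen to be $Y$-invariant and such that the operator $F=(F_{ij})$ on $U_1\oplus U_2\oplus U_3$, with $F_{ii}=0$, satisfies $F^2=2F+8I$.
\medskip

The matrix $F_{12}F_{21}$ commutes with $W$, which is $2$-transitive on $\overline B_1$. So the inner products of distinct rows of $F_{12}$ have a common absolute value $0$, $2$ or $4$. The value $2$ is impossible, since three vectors cannot pairwise differ in an odd number of places. If the value is $4$, then the image of $F_{12}$ is a $W$-invariant real line. On this line $\iota$ acts as $-1$, although $\iota$ is a square in $W$. Hence $F_{12}F_{21}=4I$, and likewise for the other pairs of blocks.

It follows that every $N$-endomorphism of $U_1$ is a scalar. This gives the first assertion, because two different orbits would define a non-scalar one. It also gives $F_{12}F_{23}F_{31}=\pm8I$.

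Exactly four labellings make this product equal to $8I$, and $Y$ permutes them. The group $W$ acts on them through the Klein group that changes two of the three signs, and $P$ permutes the involutions of this Klein group cyclically. If $W$ acted non-trivially, then $[W,P]\leqslant D\cap W$ would contain an element negating $F_{12}$. This is excluded in the present case, so $W$ acts trivially. The group $P$ fixes exactly one labelling, and $PW$ is normal in $Y$. Thus $Y$ fixes that labelling. For it we have $F_{ik}F_{kj}=2F_{ij}$ whenever $i,j,k$ are distinct, and the claim follows.

\medskip

For $y\in K\setminus K_2$ let $f(y)$ be the label of $(\omega,\omega^y)$. Then $f(y^{-1})=f(y)=-f(\iota y)$. Identifying $\Delta$ with $K$, we have
$$(Fh)(x)=\tfrac12\sum_{y\in K\setminus K_2}f(y)h(yx).$$
By Claim~2, the only possible eigenvalues of $F$ are $4$ and $-2$. Define $f'$ on $K'\setminus K'_2$ in the same way.

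Suppose that $K\cong E(3,8)$, and let $K_2=\langle z\rangle$. The two identities for $f$ show that it is determined by the four signs $f(a)$, $f(za)$, $f(za^{-1})$ and $f(z^2a)$. The linear character of $K$ with $z\mapsto\exp(\pi\sqrt{-1}/4)$ is an eigenvector of $F$, with eigenvalue
$$2f(a)+\big(f(za)+f(za^{-1})\big)\sqrt2.$$
Hence $f(a)=-1$ and $f(za^{-1})=-f(za)$. The same holds for $f'$. Replacing $z$ by $z^5$ changes $f(za)$ and keeps $f(z^2a)$, while replacing $z$ by $z^7$ does the opposite.

Let $a'\in P'$ act on the three blocks as $a$. By the above, we can choose a generator $z'$ of $K'_2$ so that $f'(y')=f(y)$ for all $y\notin K_2$. Take $\eps=1$. For $y\notin K_2$, the two pairs in \eqref{eq:suff} lie in the same set $B_1\times B_j$ and have the same label. So they lie in one $N$-orbit.

For $y\in\langle\iota\rangle$ the two pairs are equal. For the remaining $y\in K_2$, the group $D(y)$ induces $A_4$ on $\overline B_1$ and contains $N$. By Claims~1 and~2 it is transitive on the pairs of points from different small blocks of $B_1$. Thus \eqref{eq:suff} holds for all $y$.

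Finally, suppose that $K\cong Q_8\times C_3$, with $K_2=\{\pm1,\pm i,\pm j,\pm k\}$. On the $P$-invariant functions, $F$ acts as the scalar $2f(a)$. So $f(a)=-1$, and $f$ is determined by the three signs $f(ia)$, $f(ja)$ and $f(ka)$. The same holds for $f'$. An inner automorphism changes any two of these signs, and inverting $a$ changes all three. Hence there is an isomorphism $K\to K'$ such that
$$\omega^{y'}=\pm\omega^y\ \text{ for }y\in K_2,\qquad f'(y')=f(y)\ \text{ for }y\notin K_2.$$
Define $\eps$ by the condition that $a'$ acts on the three blocks as $a^\eps$. For $y\in K_2$, condition \eqref{eq:suff} follows from the first assertion of Claim~2. For $y\notin K_2$, the two pairs lie in the same set $B_1\times B_j$ and have the same label, so \eqref{eq:suff} holds again.

This completes the proof of Theorem~\ref{main1}. In type (A) we used only $\sigma=1$, so these groups are DCI-groups.

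\section{Proofs of Theorems~\ref{main2} and~\ref{main3}}\label{sec:proof2}

We need two families of non-CI-groups.

\begin{prop}\label{neg1}
Let $M\neq1$, and let $H$ be a non-abelian group of order coprime to $3|M|$. Then $E(M,3)\times H$ is not a CI-group.
\end{prop}
\begin{proof}
Passing to a subgroup, we may assume that $M$ is the additive group of $\F_p$, on which $z$ acts as multiplication by an element $l$ of order $3$. Write $(i,v,h)$ for the element $z^ivh$. Choose non-commuting $x,y\in H$, and put
$$A_0=\{x,y\},\qquad A_v=\{y,xy\}\ \text{ for }v\in\langle l\rangle,\qquad A_v=\emptyset\ \text{ otherwise}.$$
Let $S$ consist of the elements $(1,v,h)$ with $h\in A_v$, together with their inverses. Define $T$ in the same way from the sets $A_v^{-1}$.

Since $A_{lv}=A_v$, the vertices $(i,v,h)$ and $(i+1,\tilde v,\tilde h)$ are adjacent in $\cay(G,S)$ if and only if $\tilde hh^{-1}\in A_{\tilde v-v}$. Hence $(i,v,h)\mapsto(-i,-v,h)$ is an isomorphism from $\cay(G,S)$ to $\cay(G,T)$.

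Suppose that an automorphism maps $S$ to $T$. It preserves both direct factors and the coset $zM$. Its restriction $\alpha$ to $H$ therefore satisfies $A_v^\alpha=A_{\theta(v)}^{-1}$ for some permutation $\theta$ of $\F_p$. Among the sets $A_v$, the set $A_0$ occurs once and $A_1$ occurs three times. So $A_0^\alpha=A_0^{-1}$ and $A_1^\alpha=A_1^{-1}$. Then $\alpha$ inverts each of $y$, $x$ and $xy$, which forces $xy=yx$, a contradiction.
\end{proof}

The next construction adapts the one in~\cite{DMS} to the prime $3$.

\begin{prop}\label{neg2}
Let $G=\F_3^2\rtimes E$, where $|E|>4$ is coprime to $3$ and $E$ acts through an epimorphism $E\to\{\pm1\}$. Then $G$ is not a CI-group.
\end{prop}
\begin{proof}
Call $e\in E$ even or odd according as it acts as $1$ or $-1$. There are at least three odd elements. So we can choose inverse-closed sets $Z_0,Z_1,Z_2$ of odd elements, of three different sizes, with $Z_0=\emptyset$. Read the indices in $\F_3$, and for $\kappa=\pm1$ put
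$$S_\kappa=\{e\,(x,y):(x,y)\in\F_3^2,\ e\in Z_{y-\kappa x^2}\}.$$
These sets are inverse-closed, because $(em)^{-1}=e^{-1}m$ for odd $e$ and $m\in\F_3^2$.

The graph $\cay(G,S_\kappa)$ is bipartite. An even vertex $e\,(x,y)$ is adjacent to an odd vertex $\tilde e\,(\tilde x,\tilde y)$ if and only if
$$\tilde ee^{-1}\in Z_{\tilde y-y-\kappa(\tilde x-x)^2}.$$
Consider the identity
$$\tilde y-y-(\tilde x-x)^2=(\tilde y-2\tilde x^2)-(y+2x^2)+(-\tilde x-x)^2.$$
It shows that the map sending $e\,(x,y)$ to $e\,(x,y+2x^2)$ for even $e$, and to $e\,(-x,y-2x^2)$ for odd $e$, is an isomorphism from $\cay(G,S_1)$ to $\cay(G,S_{-1})$.

All complements to $\F_3^2$ in $G$ are conjugate. So an automorphism of $G$ acts on the elements $em$ with $e$ odd as $em\mapsto e^\alpha\theta(m)$, where $\alpha\in\aut(E)$ and $\theta=(\theta_1,\theta_2)$ is an affine map of $\F_3^2$. Suppose that it maps $S_1$ to $S_{-1}$. Since the sets $Z_i$ have different sizes, we get
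$$\theta_2(x,y)+\theta_1(x,y)^2=y-x^2\qquad\text{for all }x,y\in\F_3.$$
Comparing the coefficients of $x^2$ shows that $-1$ is a square in $\F_3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
The non-abelian groups in Proposition~\ref{list}(i) have order at most $36$, so part (ii) or (iii) applies. If $G$ had two non-abelian direct factors of coprime orders, then one of them would be $E(M,3)$, contrary to Proposition~\ref{neg1}. So $G=H\times A$, where $A$ is abelian and $H$ is $Q_8$, $A_4$ or $E(M,k)$. Moreover, $A=1$ if $k=8$.

Let $k$ be even, and suppose that $M$ is not cyclic of square-free order. Then its Sylow $3$-subgroup is $C_3^2$. As $|G|>36$, Proposition~\ref{neg2} shows that $G$ is not a CI-group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
In both parts, sufficiency is Theorem~\ref{main1}. Let $G$ be a CI-group of order greater than $47$.

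Suppose that $G$ has rank one. By Proposition~\ref{list}(i), it has no element of order $9$. If $G$ is abelian, then it has type (A) by Proposition~\ref{list}. Otherwise Theorem~\ref{main2} applies with $H\neq A_4$, and with $A$ and $M$ cyclic. By Proposition~\ref{list}, the order of $A$ is divisible neither by $8$ nor by the square of an odd prime. So $G$ is listed in Theorem~\ref{main1}.

Suppose that $G$ is indecomposable of even order. If $G$ is abelian, then $G\cong C_2^r$ with $r\geqslant6$. This is impossible, because $C_2^6$ is not a CI-group~\cite{N}. So $G$ is non-abelian, and Theorem~\ref{main2} gives the result.
\end{proof}

We end by showing that the reversal of edges cannot be avoided in type (C). The example also shows that a direct product of DCI-groups of coprime orders need not be a DCI-group, contrary to a conjecture in~\cite{KM}.

\begin{prop}\label{Q8}
If $p,q,r$ are distinct odd primes, then $Q_8\times C_{pqr}$ is not a DCI-group.
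\end{prop}
\begin{proof}
Write $G=Q_8\times\F_p\times\F_q\times\F_r$. Let $S^*$ consist of the elements
$$(\eta i,\eta,*,*),\qquad(\eta j,*,\eta,*),\qquad(\eta k,*,*,\eta),$$
where $\eta=\pm1$ and the starred entries are arbitrary. For $\kappa=\pm1$, let $S_\kappa$ be the union of $S^*$ and the set of all $(1,\eta_1,\eta_2,\eta_3)$ with $\eta_1,\eta_2,\eta_3\in\{\pm1\}$ and $\eta_1\eta_2\eta_3=\kappa$.

For $x,y\in Q_8$ put $\gamma_x(y)=-1$ if $x$ and $y$ commute, and $\gamma_x(y)=1$ otherwise. Then
$$(iy)^{-1}=\gamma_i(y)\,i\,y^{-1}\qquad\text{and}\qquad\gamma_i(iy)=\gamma_i(y),$$
and similarly for $j$ and $k$. Also $\gamma_i(y)\gamma_j(y)\gamma_k(y)=-1$ for every $y$. Hence
$$(y,v_1,v_2,v_3)\mapsto\big(y^{-1},\gamma_i(y)v_1,\gamma_j(y)v_2,\gamma_k(y)v_3\big)$$
is an isomorphism from the Cayley digraph of $S_1$ to that of $S_{-1}$.

An automorphism mapping $S_1$ to $S_{-1}$ must preserve $S^*$. The numbers of elements of $S^*$ with first entry $i$, $j$ and $k$ are distinct. So the automorphism is inner on $Q_8$, and it multiplies $i,j,k$ by three signs with product $1$. To preserve $S^*$, it must multiply $\F_p,\F_q,\F_r$ by the same three signs. It therefore fixes $S_1$, a contradiction.
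\end{proof}

\end{document}
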